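# The Exact Threshold for Model Selection in the Annotated Graph Model for Directed Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Directed networks often contain nodes that send or receive more links than their covariates explain. Stein and Leng (2023) proved that $\ell_1$-penalized likelihood finds these nodes in a network of size $n$, under conditions that require degrees larger than $n^{3/4}$ and fewer than $n^{1/4}$ such nodes. We determine how strong the node effects must be for selection to be possible, assuming that they do not change the order of the total number of edges. For arbitrary bounded covariates, we prove selection consistency with up to $o(n)$ active nodes and reduce the minimal signal to its optimal order. For independent and identically distributed covariates, we find the exact threshold, including its constant, from networks of bounded average degree to dense ones. Above the threshold the penalized likelihood recovers the support, even if most nodes are active. Below it every estimator fails. Improved results on estimation and inference follow from the same argument.

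## 1 Introduction

A basic question about a directed network is which nodes are unusually outgoing or popular once covariates are taken into account. Two data sets analysed by Stein and Leng (2023) show the scale at which it arises. Lazega's friendship network has $n=71$ lawyers and average degree about 8. The Sina Weibo network has $n=2242$ users and average degree about 18. Both degrees are close to $2\log n$, whereas $n^{3/4}$ is about 24 and 326, respectively.

We study the model introduced in that paper. Given covariates $Z_{ij}\in\mathbb R^p$, the edge indicators $A_{ij}$, $i\ne j$, are independent with
$$
P(A_{ij}=1\mid Z)=\sigma(\alpha_i+\beta_j+\mu+\gamma^\top Z_{ij}),\qquad \sigma(x)=\frac{e^x}{1+e^x}, \tag{1}
$$
where $\min_i\alpha_i=\min_j\beta_j=0$. A node parameter is *active* if it is positive. Suppose that $s$ parameters are active and that all link probabilities lie in $[\rho_n,1-\rho_n]$. The main result of Stein and Leng (2023, Theorem 1), at the smallest order of penalty it permits, assumes
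$$
(s+p+1)^2\rho_n^{-2}\sqrt{\log n/n}\to0 .
$$
It concludes that the penalized likelihood selects no inactive parameter and every parameter above $C\rho_n^{-1}\sqrt{\log n/n}$. The assumption forces $\rho_n\gg n^{-1/4}$ and $s=o(n^{1/4})$.

This paper improves that result in two steps. Theorem 1 allows arbitrary bounded covariates and networks whose expected number of edges diverges arbitrarily slowly. When $n\rho_n\gg\log n$, it permits $s=o(n)$ and lowers the minimal signal to $C\sqrt{\log n/(n\rho_n)}$. Theorem 2, our main result, gives the exact threshold for i.i.d. covariates. If an inactive node has out-degree variance $V\gg\log n$ and $s_\alpha$ of the $\alpha_i$ are active, the critical signal is
$$
\frac{\sqrt{2\log n}+\sqrt{2\log s_\alpha}}{\sqrt V}, \tag{2}
$$
and $s_\alpha/n$ may be any fixed fraction below one. For logarithmic or bounded degrees, (2) is replaced by an explicit Poisson expression.

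Model (1) belongs to the family of $\beta$-models (Chatterjee et al., 2011), which Graham (2017) and Yan et al. (2019) extended to covariates. Estimation in sparse networks has since been studied by Shao et al. (2021), Feng et al. (2026) and Yan et al. (2026), whose methods do not aim to select nodes. Stein et al. (2025) treat the undirected version of (1). Their error bounds require $s\rho_n^{-1}\sqrt{\log n/n}\to0$.

The closest results on selection concern undirected models without covariates. Chen et al. (2021) give a sufficient minimal signal condition for an $\ell_0$-constrained estimator. Shang et al. (2026) prove consistency of an information criterion for bounded parameters and models of size $O(\sqrt n)$, allowing effects of either sign. Mukherjee et al. (2018) obtain sharp thresholds in a related model for testing whether any node is active. We know of no earlier sharp threshold for support recovery in (1) or its undirected version.

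Several ingredients come from elsewhere. The numerator of (2) is the known threshold in the Gaussian sequence model (Butucea et al., 2018; Gao and Stoev, 2020), and those papers also treat non-Gaussian observations. Like Stein and Leng (2023), we use the primal-dual witness method of Wainwright (2009) and Ravikumar et al. (2010). Slawski and Hein (2013) showed that a sign constraint makes the irrepresentable condition one-sided. Our lower bound combines exponential tilting with a swapping argument of the kind used by Abbe et al. (2016). The new steps are a stability bound whose constants do not depend on the density or on $s$, and an exact evaluation of the effect of shrinkage on the inactive nodes. They reduce the network problem, with all its nuisance parameters unknown, to a sequence problem.

### 1.1 Notation

Write $[n]=\{1,\dots,n\}$ and let $\|\cdot\|$ be the Euclidean norm. Put $\vartheta=(\alpha,\beta)\in\mathbb R^{2n}$, $\xi=(\mu,\gamma)$, $\theta=(\vartheta,\xi)$ and $U_{ij}=(1,Z_{ij})$. Define $D_{ij}$ by $D_{ij}^\top\theta=\alpha_i+\beta_j+U_{ij}^\top\xi$, and let $p_{ij}(\theta)=\sigma(D_{ij}^\top\theta)$. Sums over pairs exclude $i=j$.

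The true parameter $\theta_0$ may depend on $n$. The supports of $\vartheta_0,\alpha_0,\beta_0$ are $S,S_\alpha,S_\beta$, with sizes $s,s_\alpha,s_\beta$. We write $I=[n]\setminus S_\alpha$ and $J=[n]\setminus S_\beta$. Further,
$$
v=n\sigma'(\mu_0),\qquad \omega(a)=\frac{\sigma(\mu_0+a)}{\sigma(\mu_0)},\qquad \omega_k=\omega(\vartheta_{0k}),\qquad s_*=\sum_{k\in S}\omega_k .
$$
In a sparse network, $v$ is the order of the degree of an inactive node, and $\omega_k$ is the order of the factor by which $\vartheta_{0k}$ raises a degree. The letters $c,C$ denote positive constants that do not depend on $n$. "With high probability" means with probability tending to one.

## 2 Estimation

The negative log-likelihood is $\mathcal L(\theta)=\sum_{i,j}\{\log(1+e^{D_{ij}^\top\theta})-A_{ij}D_{ij}^\top\theta\}$. The estimator $\hat\theta$ minimizes
$$
\mathcal P(\theta)=\mathcal L(\theta)+\tau_\alpha\sum_i\alpha_i+\tau_\beta\sum_j\beta_j
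\quad\text{over}\quad \Theta=[0,\infty)^{2n}\times\mathbb R^{p+1}, \tag{3}
$$
and $\hat S$ is the support of $\hat\vartheta$. The choice $\tau_\alpha=\tau_\beta=n(n-1)\lambda$ gives the penalized likelihood of Stein and Leng (2023) with tuning parameter $\lambda$. We write $\tau_k=\tau_\alpha$ for $k\le n$ and $\tau_k=\tau_\beta$ for $k>n$.

Let $Y_i$ be the out-degree of node $i$ and $Y_{n+j}$ the in-degree of node $j$. Let $m_k(\theta)$ be the mean of $Y_k$ under $\theta$, given the covariates, so that
$$
\partial_k\mathcal P(\theta)=m_k(\theta)-Y_k+\tau_k .
$$
Let $\theta^{(k)}$ be $\theta$ with $\vartheta_k$ set to zero, and define
$$
F_k(\theta)=m_k(\theta^{(k)}),\qquad X_k=Y_k-F_k(\theta_0),\qquad \delta_k=m_k(\theta_0)-F_k(\theta_0).
$$
Thus $X_k$ is the excess degree that an oracle knowing all other parameters would compute, and $\delta_k$ is its mean. Let $\bar V$ be the maximum over $k$ of the conditional variance of $Y_k$ under $\theta_0^{(k)}$.

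The right size of the penalty is described by the Poisson divergence $K(x,y)=x\log(x/y)-x+y$. For $V>0$ and $1\le r\le n$, define $t=t(V)>0$ and $\Gamma=\Gamma(V,r)\ge t$ by
$$
K(V+t,V)=\log n,\qquad K(V+t,V+\Gamma)=\log r. \tag{4}
$$
Informally, $t$ is the largest excess among $n$ inactive nodes. The number $\Gamma$ is the mean excess that $r$ active nodes need for all of them to exceed $t$.

## 3 Theory

Throughout, $p$ and $L\ge2$ are fixed. Covariates are treated as fixed unless Assumption 3 is imposed. Other random covariates are handled by conditioning.

**Assumption 1.** We have $\|U_{ij}\|\le L$ and $\|\gamma_0\|\le L$. The smallest eigenvalue of $\sum_{i\in I,\,j\in J}U_{ij}U_{ij}^\top$ is at least $n^2/L$.

**Assumption 2.** We have $nv\to\infty$ and $\sum_{k=1}^{2n}\omega_k\le Ln$.

Assumption 1 implies $|I|,|J|\ge n/L$. It requires no independence, so it admits covariates built from nodal attributes. The second part of Assumption 2 says that the expected number of edges has the same order as it would without node effects. Individual parameters may be arbitrarily large.

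As in Stein and Leng (2023), conditions that balance sparsity, density and penalty are numbered separately.

**Assumption B1.** We have $\tau_\alpha=\tau_\beta=\tau\ge(1+\epsilon)t(\bar V)$ for a fixed $\epsilon>0$. Moreover, $s=o(n)$ and $s\tau=o(nv)$.

We will see that $\bar V\asymp v$. If $v\ge\log n$, one may therefore take $\tau\asymp\sqrt{v\log n}$, and the conditions on $s$ reduce to $s=o(n)$.

### 3.1 Model selection consistency

**Theorem 1.** *Under Assumptions 1, 2 and B1, with high probability (3) has a unique minimizer and*
$$
\{k:\delta_k\ge20(\tau+\log n)\}\subseteq\hat S\subseteq S .
$$
*If $\tau=o(v)$, the set on the left contains every $k$ with $\vartheta_{0k}\ge C\tau/v$. In particular, if $v\gg\log n$ and $\tau\asymp\sqrt{v\log n}$, every parameter above $C\sqrt{\log n/v}$ is selected.*

**Remark 1.** In our notation, Stein and Leng (2023, Theorem 1) assume $\tau^2>18(n-1)\log n$ and $(s+p+1)^2\tau/(n\rho_n^2)\to0$. In their setting $v\ge cn\rho_n$, $\omega_k\le C/\rho_n$ and $\bar V\le n/4$. Hence Assumptions 2 and B1 hold and $\tau=o(v)$. Their covariate condition gives Assumption 1 with high probability, by the law of large numbers. Taking $\tau\asymp\sqrt{n\log n}$ in Theorem 1 recovers their bound. For their analysis they also impose a constraint $\max_{i,j}|D_{ij}^\top\theta|\le r_n$. Under their conditions, Theorem 3 below shows that it is inactive whenever $\theta_0$ satisfies it with a fixed margin.

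To identify the constant, we use i.i.d. covariates.

**Assumption 3.** The $Z_{ij}$ are i.i.d. copies of a fixed bounded random vector $Z_0$ with nonsingular covariance matrix. Moreover, $\|\gamma_0\|\le L$ and $s_\alpha,s_\beta\le(1-1/L)n$.

**Assumption B2.** We have $v\ge1/L$. Either $v/\log n\to\infty$, or $\mu_0+\|\alpha_0\|_\infty+\|\beta_0\|_\infty\le-L^{-1}\log n$.

The last alternative says that link probabilities are polynomially small. It is needed only when the baseline degree is at most logarithmic. Define
$$
V_\alpha=\sum_{j=1}^n\mathbb E\,\sigma'(\mu_0+\beta_{0j}+\gamma_0^\top Z_0),\qquad
V_\beta=\sum_{i=1}^n\mathbb E\,\sigma'(\mu_0+\alpha_{0i}+\gamma_0^\top Z_0).
$$

**Theorem 2.** *Let Assumptions 2, 3 and B2 hold, and fix $0<\eta<\epsilon<1$.*

*(a) Suppose that, for all $i\in S_\alpha$ and $j\in S_\beta$,*
$$
V_\alpha(e^{\alpha_{0i}}-1)\ge(1+\epsilon)\Gamma(V_\alpha,s_\alpha),\qquad
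V_\beta(e^{\beta_{0j}}-1)\ge(1+\epsilon)\Gamma(V_\beta,s_\beta). \tag{5}
$$
*Let the penalties, which may depend on the data, satisfy*
$$
\tau_\alpha=(1+\eta+o_P(1))\Big(1-\frac{s_\alpha}{n}\Big)t(V_\alpha),\qquad
\tau_\beta=(1+\eta+o_P(1))\Big(1-\frac{s_\beta}{n}\Big)t(V_\beta). \tag{6}
$$
*Then, with high probability, (3) has a unique minimizer and $\hat S=S$.*

*(b) Let $s_\alpha\ge1$, and let $a>0$ satisfy*
$$
V_\alpha(e^a-1)\le(1-\epsilon)\Gamma(V_\alpha,s_\alpha).
$$
*Replace $\alpha_0$ by $a\mathbf 1_B$, where $B$ is a uniformly random subset of $[n]$ of size $s_\alpha$. Then $P(\hat B=B)\to0$ for every estimator $\hat B$, even one that knows $a,s_\alpha,\beta_0,\mu_0,\gamma_0$. The same holds with $\alpha$ and $\beta$ exchanged.*

**Remark 2.**

1. If $\theta_0$ satisfies (5), all the parameters used in (b) satisfy the assumptions of the theorem. The two parts therefore concern the same class, and $\log\{1+\Gamma(V_\alpha,s_\alpha)/V_\alpha\}$ is its minimax threshold for $\alpha$.

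2. For $V_\alpha\gg\log n$, this threshold is asymptotic to (2). For $V_\alpha=\nu\log n$ and $s_\alpha=n^\kappa$, it equals $\log(y/\nu)$, where $\nu<x\le y$ solve $K(x,\nu)=1$ and $K(x,y)=\kappa$. For $V_\alpha\asymp1$, we have $\Gamma\sim\log n/\log\log n$ if $s_\alpha$ is bounded, and $\Gamma\sim\kappa\log n$ if $s_\alpha=n^\kappa$ with $0<\kappa<1$.

3. If $s_*=o(n)$, then $V_\alpha\sim V_\beta$, and a single common penalty satisfies (6).

For sparse networks, (6) can be met without knowing any parameter. Let $Y_\circ$ be the $\lceil n/\log\log n\rceil$-th smallest out-degree and $\bar Y$ the average out-degree. Put
$$
\hat I=\{i\in[n]:Y_i\le Y_\circ+\bar Y^{1/2}(\log n)^{1/4}\},\qquad \hat V=\frac1{|\hat I|}\sum_{i\in\hat I}Y_i .
$$

**Proposition 1.** *Suppose that Assumptions 2, 3 and B2 and condition (5) hold, and that $\mu_0+\|\alpha_0\|_\infty+\|\beta_0\|_\infty\to-\infty$. Then $\tau_\alpha=(1+\eta)\,t(\hat V)\,|\hat I|/n$ and its analogue based on in-degrees satisfy (6).*

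The proofs of Theorems 1 and 2(a) start from the following form of the witness method. Let $\Theta_S=\{\theta\in\Theta:\vartheta_k=0\text{ for }k\notin S\}$.

**Lemma 1.** *Let Assumption 1 hold and let $\tilde\theta$ minimize $\mathcal P$ over $\Theta_S$. If $Y_k-F_k(\tilde\theta)<\tau_k$ for all $k\notin S$, then $\tilde\theta$ is the unique minimizer over $\Theta$, and*
$$
\hat S=\{k\in S:Y_k-F_k(\tilde\theta)>\tau_k\}.
$$

It therefore suffices to compare $F_k(\tilde\theta)$ with $F_k(\theta_0)$. In Theorem 1 they differ by $o_P(\tau)$, so the estimator essentially thresholds $X_k$ at $\tau$.

In Theorem 2 the difference is no longer negligible. The penalty lowers each active fitted out-degree by $\tau_\alpha$, while the unpenalized intercept preserves the total. Each inactive fitted out-degree then rises by about $s_\alpha\tau_\alpha/(n-s_\alpha)$. The effective threshold becomes $\tau_\alpha/(1-s_\alpha/n)$, which explains (6). Since the parameters are nonnegative, this shift cannot create false positives.

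### 3.2 Consistency

**Theorem 3.** *Under Assumptions 1, 2 and B1,*
$$
\|\hat\xi-\xi_0\|=O_P\Big(\frac{s\tau+\sqrt{ss_*v}}{nv}+\frac1{\sqrt{nv}}\Big).
$$
*If also $\tau=o(v)$, then*
$$
\max_k\,\{1-\sigma(\mu_0+\vartheta_{0k})\}\min\{1,|\hat\vartheta_k-\vartheta_{0k}|\}=O_P(\tau/v).
$$

When link probabilities stay away from one and $v\gg\log n$, the choice $\tau\asymp\sqrt{v\log n}$ gives $\|\hat\vartheta-\vartheta_0\|_\infty=O_P(\sqrt{\log n/v})$.

### 3.3 Inference

Let $\Sigma(\theta)=\sum_{i,j}\sigma'(D_{ij}^\top\theta)U_{ij}U_{ij}^\top$.

**Assumption B3.** We have $s\tau=o(\sqrt{nv})$ and $ss_*=o(n)$.

**Theorem 4.** *Under Assumptions 1, 2, B1 and B3, the vector $\Sigma(\hat\theta)^{1/2}(\hat\xi-\xi_0)$ converges in distribution to a standard normal vector.*

For bounded $\vartheta_0$, $v\ge\log n$ and $\tau\asymp\sqrt{v\log n}$, Assumption B3 reads $s\sqrt{\log n/n}\to0$. The corresponding conditions in Stein and Leng (2023) and Stein et al. (2025) carry an extra factor $\rho_n^{-2}$.

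## 4 Discussion

In the setting of Theorem 2, the convex estimator (3) reaches the same threshold as an oracle that knows all nuisance parameters. Three questions are left open. For covariates that are not i.i.d., we do not determine the optimal constant, and node-specific penalties may be needed to attain it. Assumption 2 excludes networks in which almost all edges are due to hubs. Finally, Proposition 1 is an asymptotic statement for sparse networks. We have not studied its finite-sample behaviour or given a data-driven rule for dense networks.

## Appendix A. Deterministic analysis

In all appendices $n$ is sufficiently large. In this one Assumption 1 is in force, and constants depend only on $L$ and the number $M$ below.

### A.1 A distance between parameters

For real $x,h$ and $a,b\ge0$,
$$
\sigma'(x+h)\le e^{|h|}\sigma'(x),\qquad \sigma'(\mu_0+a+b)\le\omega(a)\,\sigma'(\mu_0+b). \tag{7}
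$$
The first inequality holds because $|(\log\sigma')'|\le1$. The second holds because $\sigma'=\sigma(1-\sigma)$, where $\log\sigma$ is concave and $1-\sigma$ is decreasing. Define
$$
\Theta_S(M)=\Big\{\theta\in\Theta_S:\|\xi-\xi_0\|\le M,\ \sum_{k=1}^{2n}\omega(\vartheta_k)\le Mn\Big\},
$$
$$
\Delta(\theta,\theta')=\sum_{k=1}^{2n}|\sigma(\mu_0+\vartheta_k)-\sigma(\mu_0+\vartheta_k')|+v\|\xi-\xi'\| .
$$
If $\theta\in\Theta_S(M)$, $\theta'\in\Theta_S$ and $\Delta(\theta,\theta')\le v$, then $\theta'\in\Theta_S(M+1)$, because $v\le n\sigma(\mu_0)$.

For $\theta,\theta'\in\Theta_S(M)$, put $x=\theta'-\theta$, $\bar\omega_k=\max\{\omega(\vartheta_k),\omega(\vartheta_k')\}$ and
$$
g_k=\int_0^1\sigma'(\mu_0+\vartheta_k+rx_k)\,dr,\qquad w_{ij}=\int_0^1\sigma'\big(D_{ij}^\top(\theta+rx)\big)\,dr .
$$
Then
$$
p_{ij}(\theta')-p_{ij}(\theta)=w_{ij}D_{ij}^\top x,\qquad \Delta(\theta,\theta')=\sum_kg_k|x_k|+v\|x_\xi\| .
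$$
Along the segment from $\theta$ to $\theta'$ we have $|U_{ij}^\top\xi-\mu_0|\le LM+L^2$. So (7) gives
$$
w_{ij}\le C\bar\omega_{n+j}\,g_i,\qquad w_{ij}\ge cg_i\ \ (j\in J),\qquad g_k\le\bar\omega_kv/n, \tag{8}
$$
and hence
$$
\sum_jw_{ij}\le Cng_i,\qquad \sum_{j\in J}w_{ij}\ge cng_i,\qquad \sum_kg_k\le Cv. \tag{9}
$$
The same bounds hold with rows and columns exchanged. Also, $g_k=v/n$ whenever $\vartheta_k=\vartheta_k'=0$.

**Lemma 2.** *Let $\theta,\theta'\in\Theta_S(M)$ and $\Delta=\Delta(\theta,\theta')$. Then:*

1. *$\sum_{i,j}|p_{ij}(\theta)-p_{ij}(\theta')|\le Cn\Delta$;*
2. *$|m_k(\theta)-m_k(\theta')|\le C\omega(\vartheta_k)\Delta$ if $\vartheta_k=\vartheta_k'$;*
3. *$|F_k(\theta)-F_k(\theta')|\le C\Delta$ for every $k$.*

*Proof.* We have $|p_{ij}(\theta)-p_{ij}(\theta')|\le w_{ij}(|x_i|+|x_{n+j}|+L\|x_\xi\|)$. Summing over all pairs and using (9) gives the first claim. For the second, say with $k=i\le n$, sum over $j$ and use $x_i=0$ and $w_{ij}\le C\omega(\alpha_i)g_{n+j}$. The third is the second applied to $\theta^{(k)}$ and $\theta'^{(k)}$. ∎

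### A.2 Stability of the restricted problem

We measure the failure of the optimality conditions at $\theta^*$ by
$$
R(\theta^*)=\frac1n\Big\{\sum_{k\in S}|\partial_k\mathcal L(\theta^*)+\tau_k|+\|\nabla_\xi\mathcal L(\theta^*)\|\Big\}.
$$

**Proposition 2.** *There is $C_0=C_0(L,M)$ with the following property. If $\tau_\alpha,\tau_\beta>0$, $\theta^*\in\Theta_S(M)$ and $C_0R(\theta^*)<v$, then $\mathcal P$ has a minimizer $\tilde\theta$ over $\Theta_S$ with*
$$
\Delta(\tilde\theta,\theta^*)\le C_0R(\theta^*).
$$
*Under Assumption 3, the same holds with $\mathbb E\mathcal L$ in place of $\mathcal L$, where the expectation is over edges and covariates.*

*Proof.* For $\kappa>0$, let $\theta^\kappa$ minimize $\mathcal P(\theta)+\frac\kappa2\|\theta-\theta^*\|^2$ over $\Theta_S$. We first show that
$$
\Delta(\theta^\kappa,\theta^*)\le v\quad\Longrightarrow\quad\Delta(\theta^\kappa,\theta^*)\le C_0R(\theta^*). \tag{10}
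$$
Assume the left side, so that both points lie in $\Theta_S(M+1)$. Use the notation of Section A.1 with $x=\theta^\kappa-\theta^*$, and let $T=\{k\in S:x_k\ne0\}$. Vectors below are indexed by $T$ and the coordinates of $\xi$, and are extended by zero elsewhere.

*Step 1: a linear system.* For $k\in T$, the number $\partial_k\mathcal P(\theta^\kappa)+\kappa x_k$ is nonnegative. It can be positive only if $\vartheta^\kappa_k=0$, in which case $x_k<0$. Hence $\partial_k\mathcal P(\theta^\kappa)=-\nu_kx_k$ for some $\nu_k\ge\kappa$. Also $\nabla_\xi\mathcal P(\theta^\kappa)=-\kappa x_\xi$. On our index set, therefore,
$$
Gx=-\nabla\mathcal P(\theta^*),\qquad G=\sum_{i,j}w_{ij}D_{ij}D_{ij}^\top+\operatorname{diag}(\nu,\kappa,\dots,\kappa).
$$

*Step 2: a lower bound on $G$.* Put $Q(z)=\sum_{k\in T}g_kz_k^2+v\|z_\xi\|^2$. The pairs in $I\times J$ give $z^\top Gz\ge cnv\|z_\xi\|^2$, by (8) and Assumption 1. For $i\in T\cap[n]$ and $j\in J$,
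$$
g_iz_i^2\le Cw_{ij}(D_{ij}^\top z)^2+Cg_i\|z_\xi\|^2 .
$$
Sum over these pairs, do the same for columns, and use $\sum_kg_k\le Cv$. This yields $z^\top Gz\ge cnQ(z)$ for every $z$.

*Step 3: a bounded dual vector.* Define $y_k=ng_k\operatorname{sgn}(x_k)$ and $y_\xi=nv\,x_\xi/\|x_\xi\|$, with $y_\xi=0$ if $x_\xi=0$. Let $z=G^{-1}y$. By Step 2 and Cauchy–Schwarz,
$$
cnQ(z)\le z^\top y\le Cn\sqrt{vQ(z)} .
$$
Thus $Q(z)\le Cv$ and $\|z_\xi\|\le C$.

If $T$ is nonempty, take $k\in T$ maximizing $|z_k|$, say $k=i\le n$. The $i$th equation of $Gz=y$ is
$$
y_i=\nu_iz_i+\sum_jw_{ij}(z_i+z_{n+j}+U_{ij}^\top z_\xi).
$$
The quantity $\operatorname{sgn}(z_i)(z_i+z_{n+j})$ is nonnegative for all $j$, and equals $|z_i|$ for $j\in J$. Multiplying the equation by $\operatorname{sgn}(z_i)$ and using (9) gives $ng_i\ge cng_i|z_i|-Cng_i$. Hence $\max_{k\in T}|z_k|\le C$. Now
$$
n\Delta(\theta^\kappa,\theta^*)=y^\top x=-z^\top\nabla\mathcal P(\theta^*)\le C_0\,nR(\theta^*),
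$$
which proves (10).

*Step 4: continuation.* By strong convexity, $\theta^\kappa$ is continuous in $\kappa>0$. Since $\mathcal P\ge0$, we have $\kappa\|\theta^\kappa-\theta^*\|^2\le2\mathcal P(\theta^*)$, so $\theta^\kappa\to\theta^*$ as $\kappa\to\infty$. By (10), $\Delta(\theta^\kappa,\theta^*)$ never lies in $(C_0R(\theta^*),v]$. It is therefore at most $C_0R(\theta^*)$ for every $\kappa$.

In particular, $\xi^\kappa$ stays bounded as $\kappa\to0$. So does $\vartheta^\kappa$, because $\sum_k\tau_k\vartheta^\kappa_k\le\mathcal P(\theta^*)$. Any limit point minimizes $\mathcal P$ over $\Theta_S$ and satisfies the stated bound.

For $\mathbb E\mathcal L$, insert an expectation in each sum over pairs. The $g_k$ are then nonrandom, (8) holds almost surely, and $\mathbb EU_{ij}U_{ij}^\top$ is a fixed positive definite matrix. All steps remain valid, with constants that also depend on the law of $Z_0$. ∎

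### A.3 Proof of Lemma 1

The hypothesis says that $\partial_k\mathcal P(\tilde\theta)>0$ for $k\notin S$. By convexity and optimality over $\Theta_S$, every $\theta\in\Theta$ satisfies
$$
\mathcal P(\theta)-\mathcal P(\tilde\theta)\ge\sum_{k\notin S}\partial_k\mathcal P(\tilde\theta)\,\vartheta_k .
$$
So $\tilde\theta$ is a global minimizer, and all minimizers lie in $\Theta_S$. On $\Theta_S$, the linear predictors of the pairs in $I\times J$ determine $\xi$. Those of the pairs in $S_\alpha\times J$ and $I\times S_\beta$ then determine $\vartheta$. Hence $\mathcal P$ is strictly convex on $\Theta_S$, and the minimizer is unique.

Let $k\in S$. If $\tilde\vartheta_k>0$, then $Y_k-\tau_k=m_k(\tilde\theta)>F_k(\tilde\theta)$. If $\tilde\vartheta_k=0$, then $Y_k-\tau_k\le m_k(\tilde\theta)=F_k(\tilde\theta)$. ∎

## Appendix B. Proofs of Theorems 1, 3 and 4

### B.1 Preliminaries

The function $K$ is jointly convex, homogeneous of degree one, and zero on the diagonal. Convexity gives, for $y,z\ge0$,
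$$
K(V+bz,V+by)\ge bK(V+z,V+y)\qquad(b\ge1), \tag{11}
$$
with the reverse inequality for $0\le b\le1$. From $K(x,y)=\int_y^x(x-u)u^{-1}du$ we get
$$
\frac{(x-y)^2}{2\max(x,y)}\le K(x,y)\le\frac{(x-y)^2}{2\min(x,y)} . \tag{12}
$$
Applied to (4), this yields
$$
2V\log n\le t^2\le2(V+t)\log n,\qquad \Gamma^2\le8(V+\Gamma)\log n. \tag{13}
$$
Also,
$$
\log n=\int_0^t\log(1+z/V)\,dz\le t\log(1+t/V). \tag{14}
$$
Hence $t(V)$ is increasing in $V$, and $t(V)>1/2$ when $V\ge1/n$. Homogeneity gives $t(bV)\le b\,t(V)$ for $b\ge1$.

We use the inequalities of Bennett and Bernstein (Boucheron et al., 2013, Chapter 2). Let $W$ be a sum of independent centred variables, each bounded by one in absolute value, with $\operatorname{Var}W\le V$. Then, for $z\ge0$,
$$
P(W\ge z)\le e^{-K(V+z,V)}\le\exp\Big(-\frac{z^2}{2V+2z/3}\Big). \tag{15}
$$

Finally, let Assumptions 1 and 2 hold and put $W_k=Y_k-m_k(\theta_0)$. Applying (8) and (9) with $\theta=\theta'$ equal to $\theta_0$ or $\theta_0^{(k)}$ shows that
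$$
\operatorname{Var}W_k\le Cv\omega_k,\qquad \bar V\asymp v,\qquad\text{all eigenvalues of }\Sigma(\theta_0)\text{ are of order }nv. \tag{16}
$$

### B.2 Proof of Theorem 1

We apply Proposition 2 at $\theta^*=\theta_0\in\Theta_S(L)$. Here $\partial_k\mathcal L(\theta_0)=-W_k$, and $\nabla_\xi\mathcal L(\theta_0)$ is centred with covariance $\Sigma(\theta_0)$. By (16) and Cauchy–Schwarz,
$$
R(\theta_0)=O_P(R_n),\qquad R_n=\frac{s\tau+\sqrt{ss_*v}+\sqrt{nv}}{n}.
$$
We have $s_*\le Ln$ and $\tau\ge\max\{1/2,c\sqrt{v\log n}\}$. Assumptions 2 and B1 therefore give $R_n=o(\tau)$ and $R_n=o(v)$. By Proposition 2 and Lemma 2, the restricted minimizer exists with high probability, and
$$
\Delta(\tilde\theta,\theta_0)=O_P(R_n),\qquad \max_k|Y_k-F_k(\tilde\theta)-X_k|=o_P(\tau). \tag{17}
$$

For $k\notin S$, (15) and (11) give $P\{X_k\ge(1+\epsilon/2)t(\bar V)\}\le n^{-1-\epsilon/2}$. So with high probability
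$$
\max_{k\notin S}X_k\le\frac{1+\epsilon/2}{1+\epsilon}\,\tau .
$$
By (17), Lemma 1 applies. Thus $\hat\theta=\tilde\theta$ and $\hat S\subseteq S$.

Next let $\delta_k\ge20(\tau+\log n)$. Since $x(1-x)$ is 1-Lipschitz on $[0,1]$, we have $\operatorname{Var}X_k\le\bar V+\delta_k$. By (15) and $\tau^2\ge2\bar V\log n$,
$$
P(X_k\le\delta_k/2)\le\exp\Big(-\min\Big\{\frac{\delta_k^2}{16\bar V},\frac{3\delta_k}{56}\Big\}\Big)\le n^{-15/14}.
$$
With high probability all such $k$ have $X_k\ge10\tau$. They are selected, by (17) and Lemma 1.

Finally, (7) and $|I|,|J|\ge n/L$ give $\delta_k\ge cv(1-e^{-\vartheta_{0k}})$. If $\tau=o(v)$, then $\log n\le\tau^2/(2\bar V)=o(\tau)$. The remaining claims follow. ∎

### B.3 Proof of Theorem 3

The first claim is contained in (17). For $k\in S$, put $x_k=\hat\vartheta_k-\vartheta_{0k}$ and $e_k=|\sigma(\mu_0+\hat\vartheta_k)-\sigma(\mu_0+\vartheta_{0k})|$. Optimality gives $m_k(\hat\theta)\ge Y_k-\tau$, with equality if $x_k>0$. Hence
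$$
\operatorname{sgn}(x_k)\{m_k(\hat\theta)-m_k(\theta_0)\}\le|W_k|+\tau .
$$
Let $\theta'$ be $\hat\theta$ with its $k$th coordinate replaced by $\vartheta_{0k}$. With high probability, both points lie in $\Theta_S(2L+1)$. By (9), $\operatorname{sgn}(x_k)\{m_k(\hat\theta)-m_k(\theta')\}\ge cne_k$. By Lemma 2, $|m_k(\theta')-m_k(\theta_0)|\le C\omega_k\Delta(\hat\theta,\theta_0)$. Therefore
$$
ne_k\le C\{|W_k|+\tau+\omega_k\Delta(\hat\theta,\theta_0)\}. \tag{18}
$$

If $\tau=o(v)$, then (15)–(17) show that, with high probability, the right side is at most $C\omega_k\tau$ for all $k$. By (7),
$$
ne_k\ge cn\sigma'(\mu_0+\vartheta_{0k})\min(1,|x_k|)\ge cv\omega_k\{1-\sigma(\mu_0+\vartheta_{0k})\}\min(1,|x_k|).
$$
This proves the second claim, since $\hat\vartheta_k=\vartheta_{0k}=0$ outside $S$. ∎

### B.4 Proof of Theorem 4

Assumption B3 gives $R_n=O(\sqrt{v/n})$, so $\|\hat\xi-\xi_0\|=O_P((nv)^{-1/2})$. Let $\theta'=(\vartheta_0,\hat\xi)$. Summing (18) over $S$ gives
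$$
n\Delta(\hat\theta,\theta')=O_P\big(\sqrt{ss_*v}+s\tau+s_*\sqrt{v/n}\big)=o_P(\sqrt{nv}).
$$
Since $\nabla_\xi\mathcal L(\hat\theta)=0$, Lemma 2 yields $\nabla_\xi\mathcal L(\theta')=o_P(\sqrt{nv})$. Taylor's formula, $|\sigma''|\le\sigma'$ and (16) give
$$
\nabla_\xi\mathcal L(\theta')=\nabla_\xi\mathcal L(\theta_0)+\Sigma(\theta_0)(\hat\xi-\xi_0)+O_P(nv\|\hat\xi-\xi_0\|^2).
$$
The remainder is $O_P(1)$, so
$$
\Sigma(\theta_0)^{1/2}(\hat\xi-\xi_0)=-\Sigma(\theta_0)^{-1/2}\nabla_\xi\mathcal L(\theta_0)+o_P(1).
$$
The leading term has identity covariance and is a sum of independent centred vectors of norm $O((nv)^{-1/2})$. It is asymptotically standard normal by Lindeberg's theorem. Finally, Lemma 2 gives $\|\Sigma(\hat\theta)-\Sigma(\theta_0)\|\le Cn\Delta(\hat\theta,\theta_0)=o_P(nv)$, so $\Sigma(\theta_0)$ may be replaced by $\Sigma(\hat\theta)$. ∎

## Appendix C. Proofs of Theorem 2 and Proposition 1

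By the law of large numbers, Assumption 3 implies Assumption 1 with high probability, after enlarging $L$. By (7), $V_\alpha\asymp V_\beta\asymp v$. Hence $t(V_\alpha)$ and $t(V_\beta)$ have the same order as $t_*=t(v)$, which tends to infinity.

We give the arguments for rows; those for columns are identical. Abbreviate $V=V_\alpha$, $t=t(V)$ and $\Gamma=\Gamma(V,\max\{s_\alpha,1\})$. Passing to subsequences and using (13), we may assume one of two regimes.

- **(G)** $v/\log n\to\infty$. Then $\log n\ll t\asymp\Gamma\ll v$.
- **(P)** $1/L\le v=O(\log n)$, and $e^{\mu_0+\alpha_{0i}+\beta_{0j}}\le n^{-1/L}$ for all $i,j\in[n]$. Then $v=O(t)$ and $\Gamma=O(\log n)$.

In both regimes, $\sqrt{V+t}=o(t)$.

If $f_j$ are nonrandom functions with $|f_j(Z_0)|\le c_j$, then Hoeffding's inequality and a union bound give
$$
\max_i\Big|\sum_{j\ne i}\{f_j(Z_{ij})-\mathbb Ef_j(Z_0)\}\Big|=O_P\Big(\big(\log n\textstyle\sum_jc_j^2\big)^{1/2}\Big). \tag{19}
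$$

### C.1 Tails of the excess degrees

Put $q_{ij}=\sigma(\beta_{0j}+U_{ij}^\top\xi_0)$ and
$$
\psi_i(u)=\sum_{j\ne i}\{\log(1-q_{ij}+q_{ij}e^u)-uq_{ij}\},\qquad \ell(y)=\log(1+y/V).
$$
Let $P_y$ be the conditional law of row $i$ of $A$, given the covariates, when $\alpha_i=\ell(y)$. Its density with respect to $P_0$ is $\exp\{\ell(y)X_i-\psi_i(\ell(y))\}$. Under $P_y$, the statistic $X_i$ is stochastically increasing in $y$.

We claim that, on a covariate event of probability tending to one,
$$
\psi_i''(u)=\sum_{j\ne i}\sigma'(u+\beta_{0j}+U_{ij}^\top\xi_0)=(1+o(1))Ve^u, \tag{20}
$$
uniformly in $i$ and $0\le u\le\ell(2\Gamma)$.

For $u=0$, apply (19). In (G) we have $\sum_jc_j^2\le Cv$, and the omitted term $j=i$ is at most one. In (P) we have $\sum_jc_j^2\le Cn^{-1/L}v$, and the omitted term is $O(n^{-1/L})$. The error is $o_P(V)$ in both cases.

For general $u$ in (G), use $\ell(2\Gamma)\to0$ and (7). In (P), we have $e^u=O(\log n)$, so all arguments of $\sigma'$ in (20) tend to $-\infty$ uniformly. There $\sigma'(x)\sim e^x$. This proves (20).

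We work on this event. For $0\le y,z\le2\Gamma$, put $z_i=\psi_i'(\ell(z))$ and $d=\ell(y)-\ell(z)$. Taylor's formula gives
$$
\frac{dP_y}{dP_z}=\exp\{d(X_i-z_i)-H_i\},\qquad H_i=\int_{\ell(z)}^{\ell(y)}(\ell(y)-u)\psi_i''(u)\,du .
$$
Write $K_{zy}=K(V+z,V+y)$. By (20), $z_i=(1+o(1))z$ and $H_i=(1+o(1))K_{zy}$. Consequently,
$$
P_y\{d(X_i-z_i)\le0\}\le e^{-(1+o(1))K_{zy}}. \tag{21}
$$

For a lower bound, note that under $P_z$ the variable $X_i$ has mean $z_i$ and variance $(1+o(1))(V+z)$. By Chebyshev's inequality, $|X_i-z_i|\le2\sqrt{V+z}$ has $P_z$-probability at least $1/2$. Moreover,
$$
K_{zy}=(V+z)(e^d-1-d)\ge\frac{(V+z)d^2}{2+d_-},\qquad d_-=\max(-d,0).
$$
For $d<0$ this uses $e^{-x}\ge(2-x)/(2+x)$, valid for $x\ge0$. Hence
$$
P_y\{|X_i-z_i|\le2\sqrt{V+z}\}\ge\tfrac12\exp\Big\{-(1+o(1))K_{zy}-2\sqrt{(2+d_-)K_{zy}}\Big\}. \tag{22}
$$

**Lemma 3.** *Under (5), for any fixed $0<\eta_1<\eta_2<\epsilon$, with high probability*
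$$
\max_{i\in I}X_i\le(1+\eta_1+o(1))t,\qquad \min_{i\in S_\alpha}X_i\ge(1+\eta_2-o(1))t .
$$

*Proof.* For $i\in I$, use (21) with $y=0$ and $z=(1+\eta_1)t$. By (11), $K_{zy}\ge(1+\eta_1)\log n$, and a union bound applies.

For $i\in S_\alpha$, by monotonicity it suffices to take $y=(1+\epsilon)\Gamma$. Let $z=(1+\eta_2)t$. Whenever $x_1\le x_2\le x_3$,
$$
K(x_1,x_3)-K(x_1,x_2)-K(x_2,x_3)=(x_1-x_2)\log(x_2/x_3)\ge0 .
$$
Take $x_1=V+z$, $x_2=V+(1+\epsilon)t$ and $x_3=V+y$. By (11) and (12),
$$
K_{zy}\ge\frac{(\epsilon-\eta_2)^2t^2}{2(V+2t)}+(1+\epsilon)\log s_\alpha .
$$
The first term tends to infinity. So (21) and a union bound over $S_\alpha$ finish the proof. ∎

### C.2 The effect of shrinkage

Put
$$
\tau_\alpha^*=(1+\eta)\Big(1-\frac{s_\alpha}n\Big)t,\qquad \zeta_\alpha=(1+\eta)\frac{s_\alpha}n\,t,
$$
so that
$$
\tau_\alpha^*+\zeta_\alpha=(1+\eta)t,\qquad s_\alpha\tau_\alpha^*=(n-s_\alpha)\zeta_\alpha. \tag{23}
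$$
Define $\tau_\beta^*$ and $\zeta_\beta$ likewise, and index both by $k\in[2n]$ as we did for $\tau_k$. We note that
$$
st_*\le Cnv. \tag{24}
$$
This is clear in (G). In (P) we have $e^{\alpha_{0i}}\le2\omega_i$, so (5) gives $s_\alpha t\le V\sum_ie^{\alpha_{0i}}\le Cnv$.

**Lemma 4.** *Under (5), there are a constant $M$ and a nonrandom $\theta^*\in\Theta_S(M)$ with $\Delta(\theta^*,\theta_0)\le Cv$ such that*
$$
\sum_{k\in S}|\mathbb E\,\partial_k\mathcal L(\theta^*)+\tau_k^*|+\|\mathbb E\nabla_\xi\mathcal L(\theta^*)\|=o(n\min\{v,t_*\}), \tag{25}
$$
$$
\max_k|F_k(\theta^*)-F_k(\theta_0)-\zeta_k|=o_P(t_*). \tag{26}
$$

*Proof in regime (G).* Apply Proposition 2 to $\mathbb E\mathcal L$ at $\theta_0$, with penalties $\tau^*_k$. The residual is $O(t_*)=o(v)$. We obtain a nonrandom restricted minimizer $\theta^*\in\Theta_S(L+1)$ with $\Delta(\theta^*,\theta_0)\le Ct_*$. Define
$$
f_j(z)=\sigma(\beta_j^*+\mu^*+z^\top\gamma^*)-\sigma(\beta_{0j}+\mu_0+z^\top\gamma_0),\qquad \zeta'=\sum_{j=1}^n\mathbb Ef_j(Z_0).
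$$
Then $F_i(\theta^*)-F_i(\theta_0)=\sum_{j\ne i}f_j(Z_{ij})$. Its mean is within one of $\zeta'$ for every $i$.

Let $h_i=\mathbb E\,\partial_i\mathcal L(\theta^*)=\mathbb E\{m_i(\theta^*)-m_i(\theta_0)\}$. Optimality in $\mu$ gives $\sum_{i=1}^nh_i=0$. For $i\in S_\alpha$ we have $h_i\ge-\tau_\alpha^*$, and for $i\in I$ we have $|h_i-\zeta'|\le1$. By (23), it follows that $\zeta'\le\zeta_\alpha+1$.

Suppose that $\alpha_i^*=0$ for some $i\in S_\alpha$. Then $-\tau_\alpha^*\le h_i\le\zeta'+1-\mathbb E\delta_i$, so $\mathbb E\delta_i\le(1+\eta)t+2$. But (7), (5) and $t=o(V)$ give
$$
\mathbb E\delta_i=\int_0^{\alpha_{0i}}\mathbb E\psi_i''(u)\,du\ge(V-1)(1-e^{-\alpha_{0i}})\ge(1+\epsilon-o(1))t,
$$
a contradiction. Hence $h_i=-\tau_\alpha^*$ throughout $S_\alpha$, and likewise for columns. The left side of (25) is therefore zero.

The identity $\sum_ih_i=0$ now gives $|\zeta'-\zeta_\alpha|\le1$. In the notation of Section A.1, with $x=\theta^*-\theta_0$,
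$$
|f_j(Z_0)|\le c_j=\min\{1,Cg_{n+j}(|x_{n+j}|+\|x_\xi\|)\}.
$$
Thus $\sum_jc_j^2\le\sum_jc_j\le Ct_*$. By (19), the fluctuations are $O_P(\sqrt{t_*\log n})=o_P(t_*)$, which proves (26).

*Proof in regime (P).* Here $\theta^*$ is explicit. Put
$$
a_i=e^{\alpha_{0i}}-\tau_\alpha^*/V\quad(i\in S_\alpha),\qquad a_i=1+\zeta_\alpha/V\quad(i\in I),
$$
and define $b_j$ in the same way from $\beta_0$. By (23),
$$
\sum_ia_i=\sum_ie^{\alpha_{0i}},\qquad \sum_jb_j=\sum_je^{\beta_{0j}}. \tag{27}
$$
Set $\gamma^*=\gamma_0$ and
$$
e^{\alpha_i^*}=\frac{a_i}{1+\zeta_\alpha/V_\alpha},\qquad e^{\beta_j^*}=\frac{b_j}{1+\zeta_\beta/V_\beta},\qquad e^{\mu^*}=e^{\mu_0}\Big(1+\frac{\zeta_\alpha}{V_\alpha}\Big)\Big(1+\frac{\zeta_\beta}{V_\beta}\Big).
$$
By (5) and (23), $0\le\vartheta_k^*\le\vartheta_{0k}$. By (24), $0\le\mu^*-\mu_0\le C$. Hence $\theta^*\in\Theta_S(M)$ for a constant $M$, and $\Delta(\theta^*,\theta_0)\le Ln\sigma(\mu_0)+Cv\le Cv$.

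Write $\chi=n^{-1/L}$. Uniformly in $i,j$,
$$
p_{ij}(\theta^*)=(1+O(\chi))\,a_ib_j\,e^{\mu_0+\gamma_0^\top Z_{ij}},\qquad
p_{ij}(\theta_0)=(1+O(\chi))\,e^{\alpha_{0i}+\beta_{0j}}e^{\mu_0+\gamma_0^\top Z_{ij}} .
$$
The corresponding terms with $j=i$ are $O(\chi)$. Also $V=(1+O(\chi))\,\mathbb Ee^{\mu_0+\gamma_0^\top Z_0}\sum_je^{\beta_{0j}}$ and $V\ge c$. By (27), up to factors $1+O(\chi)$,
$$
\mathbb Em_i(\theta^*)=a_iV,\qquad \mathbb Em_i(\theta_0)=e^{\alpha_{0i}}V,\qquad \mathbb EF_i(\theta^*)=V+\zeta_\alpha,\qquad \mathbb EF_i(\theta_0)=V .
$$
The sum over $S$ in (25) is thus $O(\chi nv)$. The leading terms of $\mathbb E\nabla_\xi\mathcal L(\theta^*)$ cancel by (27), which leaves $O(\chi nv)$ as well. This proves (25), since $v=O(t_*)$. Finally, (19) with $c_j=Ce^{\mu_0+\beta_{0j}}$ and $\sum_jc_j^2\le C\chi v$ gives (26). ∎

### C.3 Proof of Theorem 2(a)

Take $\theta^*$ from Lemma 4. The upper bounds in (8) and Lemma 2 use only boundedness of the covariates, so they hold almost surely. They give
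$$
\sum_{i,j}\mathbb E\{p_{ij}(\theta^*)-A_{ij}\}^2\le\sum_{i,j}\mathbb E\,\sigma'(D_{ij}^\top\theta_0)+\sum_{i,j}\mathbb E|p_{ij}(\theta^*)-p_{ij}(\theta_0)|\le Cnv .
$$
The pairs $(A_{ij},Z_{ij})$ are independent. By Cauchy–Schwarz, replacing $\nabla\mathcal L(\theta^*)$ by its mean changes $R(\theta^*)$ by $O_P(\sqrt{(s+1)v/n})$. This is $o_P(t_*)$ because $\sqrt v=o(t_*)$. It is $o_P(v)$ because (24) gives $s+1=o(nv)$.

Replacing $\tau_k$ by $\tau_k^*$ changes $R(\theta^*)$ by $o_P(st_*/n)$, which is $o_P(\min\{v,t_*\})$ by (24). Together with (25), this gives
$$
R(\theta^*)=o_P(\min\{v,t_*\}).
$$
Proposition 2 is deterministic, so it applies to data-dependent penalties. With high probability it yields a restricted minimizer with $\Delta(\tilde\theta,\theta^*)=o_P(t_*)$. By Lemma 2, (26) and (23), uniformly in $i\in[n]$,
$$
Y_i-F_i(\tilde\theta)-\tau_\alpha=X_i-(1+\eta)t+o_P(t).
$$
Apply Lemma 3 with $\eta_1<\eta<\eta_2$. With high probability, the right side is negative on $I$ and positive on $S_\alpha$. The same holds for columns, and Lemma 1 completes the proof. ∎

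### C.4 Proof of Theorem 2(b)

The posterior probability of a set $B'$ of size $s_\alpha$ is proportional to $\exp(a\sum_{i\in B'}\Lambda_i)$, where $\Lambda_i=X_i-\psi_i(a)/a$. A posterior mode maximizes the probability of exact recovery. It differs from $B$ whenever $\Lambda_i>\Lambda_k$ for some $i\notin B$ and $k\in B$, so it suffices to find such a pair with high probability.

Condition on $B$ and on covariates satisfying (20). The rows are then independent.

*An inactive node with a large excess.* Use (22) with $y=0$ and $z=(1-\epsilon/2)t$. By the reverse form of (11), $K_{zy}\le(1-\epsilon/2)\log n$. Also $d_-=\ell(z)=O(\log\log n)$. The event in (22) thus has probability at least $n^{-1+\epsilon/2-o(1)}$. There are at least $n/L$ inactive rows, so with high probability some $i\notin B$ has
$$
X_i\ge(1-\epsilon/2-o(1))t .
$$

*An active node with a small excess.* We claim that with high probability some $k\in B$ has
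$$
X_k\le(1-\epsilon+o(1))t .
$$
By monotonicity, it suffices to prove this under $P_y$ with $y=(1-\epsilon)\Gamma$. Passing to a subsequence, we may assume that $s_\alpha$ tends to infinity or is bounded.

If $s_\alpha\to\infty$, use (22) with $z=(1-\epsilon)t$. Now $d_-=0$ and $K_{zy}\le(1-\epsilon)\log s_\alpha$. Each of the $s_\alpha$ active rows has the required property with probability at least $s_\alpha^{-1+\epsilon-o(1)}$, and the claim follows.

If $s_\alpha$ is bounded, (12) gives $\Gamma-t=O(\sqrt{V+\Gamma})=o(\Gamma)$. Under $P_y$, the variable $X_k$ then has mean $(1-\epsilon+o(1))t$ and variance $O(V+t)=o(t^2)$. Chebyshev's inequality gives the claim.

*Comparison.* By (20), $\psi_i(a)/a=(1+o(1))V(e^a-1-a)/a$ uniformly in $i$. The function $(e^a-1-a)/a$ is increasing, and $a\le\ell(\Gamma)$. Using $\ell(\Gamma)\ge\Gamma/(V+\Gamma)$, (13) and (14),
$$
\frac{V(e^a-1-a)}a\le\frac{\Gamma-V\ell(\Gamma)}{\ell(\Gamma)}\le\frac{\Gamma^2}{(V+\Gamma)\ell(t)}\le\frac{8\log n}{\ell(t)}\le8t .
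$$
For the two nodes found above, therefore,
$$
\Lambda_i-\Lambda_k=X_i-X_k+o(t)\ge(\epsilon/2-o(1))t>0 . \qquad ∎
$$

### C.5 Proof of Proposition 1

Put $m=\sum_{j=1}^n\mathbb E\,\sigma(\mu_0+\beta_{0j}+\gamma_0^\top Z_0)$ and $b=\bar Y^{1/2}(\log n)^{1/4}$. All link probabilities tend to zero, so $m\sim V$. The number of edges has mean of order $nv$ and variance at most its mean. Hence $b\asymp\sqrt v(\log n)^{1/4}=o(t)$ with high probability.

The $Y_i$, $i\in I$, are independent, with means $m-o(1)$ and variances at most $m$. Thus
$$
\sum_{i\in I}(Y_i-m)^2=O_P(nv),\qquad \sum_{i\in I}(Y_i-m)=o_P(nv). \tag{28}
$$
In particular, all but $O_P(n/\sqrt{\log n})$ of them lie within $b/2$ of $m$.

By (19) with $\sum_jc_j^2=o(v)$, we have $F_i(\theta_0)=m+o_P(t)$ uniformly in $i$. Lemma 3 then shows that, with high probability, every $i\in S_\alpha$ has $Y_i>m+2b$.

It follows that $|Y_\circ-m|\le b/2$ with high probability. So $\hat I\subseteq I$ and $|I\setminus\hat I|=o_P(n)$. By (28) and Cauchy–Schwarz,
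$$
\sum_{i\in I\setminus\hat I}|Y_i-m|=o_P(n\sqrt v)=o_P(nv).
$$
Therefore $\hat V/V\to1$ and $|\hat I|/(n-s_\alpha)\to1$ in probability. Since $t(V)\le t(rV)\le r\,t(V)$ for $r\ge1$, also $t(\hat V)/t(V)\to1$ in probability. ∎
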